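\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\be}{\mathbf{e}_0}
\newcommand{\bLambda}{\mathbf{\Lambda}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\hyge}{\mathrm{hyge}}
\newcommand{\Pstop}{P_{\mathrm{stop}}}
\newcommand{\Perr}{P_{\mathrm{err}}}

\begin{document}
\title{A Short Proof of the Finite-Length Recursion for BATS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A BATS code protects data on a lossy network by sending random
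  batches of coded symbols, which the network recodes batch by
  batch. Its exact finite-length analysis rests on a recursive formula
  of Yang, Ng and Yeung for the stopping time distribution of belief
  propagation (BP) decoding. In this paper, that formula is given a
  short proof which does not analyze the state transitions of the
  decoder. We record, for each batch, when it first becomes decodable
  and which input symbols it then contains. Although the decoding
  order depends on all the batches, these records, suitably numbered,
  are independent and identically distributed. The state distribution
  is therefore a multinomial average of matrix products, and the
  recursive formula is a regrouping of its terms. The formulae for a
  range of numbers of batches, for a Poisson number of batches and for
  inactivation decoding are read off the same expression. We also
  obtain the power-sum formula and the error exponent of BP decoding
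  with no recursion and no diagonalization.
\end{abstract}

\section{Introduction}

BATS codes, introduced by Yang and Yeung \cite{bats}, extend fountain
codes to networks whose nodes perform linear network coding. The source
combines a random set of input symbols into a \emph{batch} of $M$ coded
symbols, and the network mixes symbols only within a batch. The belief
propagation (BP) decoder solves the batches that it can solve and
substitutes the recovered symbols into the others. For short codes one
wants the exact distribution of the time at which this process stops.

We first recall what is known for LT codes, the case $M=1$. Luby
\cite{luby} computed the probability that a coded symbol is released at
a given step, and observed that different coded symbols are released
independently. Karp, Luby and Shokrollahi \cite{karp} found an exact
recursion by treating the decoder as a finite-state machine. Maneva and
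Shokrollahi \cite{maneva} reduced the state to one variable for a
random number of coded symbols, and L\'azaro, Liva and Bauch
\cite{lazaro} applied the state-machine method to inactivation
decoding.

For general $M$, the problem was solved by Yang, Ng and Yeung
\cite{ng,yny}. Their main theorem \cite[Theorem~1]{yny} is a recursion
for the joint distribution of the number of undecodable batches and the
number of decodable input symbols, and the rest of their analysis is
built on it. They prove it by computing the transition probabilities of
this pair under the condition that decoding has not stopped, and we
know of no other proof. More recently, Zhu \textit{et al.}~\cite{zhu}
used stopping sets to obtain an upper bound on the error probability
that is easier to evaluate than the exact recursion.

\subsection{Summary of Results}

We give a new proof of \cite[Theorem~1]{yny}, for all values of the
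parameters. It uses one lemma: the times at which the batches become
decodable, together with the sets of symbols they then supply, have the
same joint distribution as if the decoding order had been fixed in
advance. In particular they are i.i.d. The state distribution can then
be written down directly as the product formula \eqref{eq:product}.

The other recursions of \cite{yny} follow from \eqref{eq:product} in a
few lines each. The power-sum formula for BP decoding, obtained in
\cite{yny} by diagonalizing the matrices in the recursion, turns out to
be an inclusion--exclusion formula. All these formulae are due to Yang,
Ng and Yeung; our contribution is their derivation.

The idea of running an exploration past its stopping time, so that it
is driven by i.i.d.\ activation times, comes from the epidemic models
of Sellke \cite{sellke} and Scalia-Tomba \cite{scalia}; see also Janson
\textit{et al.}~\cite[Section~2]{janson}. Our lemma carries this idea,
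and Luby's observation, over to batches, where the supplied sets have
to be tracked along with the times.

\subsection{Paper Organization}

Section~\ref{sec:prelim} describes the code and the decoder. The main
theorem is stated and completely proved in Section~\ref{sec:basic}. The
rest of Section~\ref{sec:bp} treats further formulae for BP decoding,
Section~\ref{sec:poisson} a Poisson number of batches, and
Section~\ref{sec:inac} inactivation decoding. Section~\ref{sec:end}
concludes. The Appendix discusses the rules by which the decoder may
select its next symbol.

\section{Preliminaries}
\label{sec:prelim}

The model and most of the notation are those of \cite{yny}.

\subsection{Notations}

Let $[m]=\{1,\ldots,m\}$ and $0^0=1$. Vectors are row vectors, and the
entries of vectors and matrices are indexed from $0$. Row $c$ of a
matrix $\mathbf{A}$ is $\mathbf{A}[c,{:}]$, and $\mathbf{A}[c,1{:}]$ is
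that row without its entry $0$. With dimensions given by the context,
$\be=(1,0,\ldots,0)$, $\bI$ is the identity matrix, and $\bJ$ is $\bI$
with a zero row put on top. Thus
$\mathbf{A}[c,{:}]\,\bJ=\mathbf{A}[c,1{:}]$. We write
\begin{equation*}
  \Bi(k;n,p)=\binom nk p^k(1-p)^{n-k},\qquad
  \hyge(k;n,i,j)=\binom ik\binom{n-i}{j-k}\bigg/\binom nj,
\end{equation*}
where binomial coefficients out of range are zero. The second quantity
is the probability that a uniform $j$-subset of $[n]$ meets a given
$i$-subset in $k$ elements. It is symmetric in $i$ and $j$.

\subsection{Encoding of Batches}

There are $K$ input symbols in $\mathbb{F}_q$, indexed by $[K]$. The
$n$ batches are described by i.i.d.\ triples $(A_i,\bG_i,\bH_i)$. The
set $A_i\subseteq[K]$ of \emph{contributors} has size $d$ with
probability $\Psi_d$ and is uniform given its size; $\Psi_d=0$ for
$d\notin[K]$. The generator matrix $\bG_i$ has one row for each
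contributor, and these rows are independent and uniform in
$\mathbb{F}_q^M$. The transfer matrix $\bH_i$ has $M$ rows, is
independent of $(A_i,\bG_i)$, and has an arbitrary distribution. The
sink knows $A_i$ and $\bG_i\bH_i$, and receives the vector of
contributors multiplied by $\bG_i\bH_i$.

\subsection{BP Decoding of BATS Codes}

To \emph{remove} an input symbol is to substitute it into every batch
to which it contributes, deleting its row of $\bG_i\bH_i$. At time $t$,
exactly $t$ symbols have been removed. A batch is \emph{decodable} if
its remaining rows are linearly independent, which includes the case
that none remain. A decodable batch stays decodable. The \emph{ripple}
is the set of remaining contributors of the decodable batches. The BP
decoder removes one symbol of the ripple in each step, and stops when
the ripple is empty.

We adopt two conventions, which do not affect the decoder up to its
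stopping time.
\begin{enumerate}
\item When the ripple is empty, some remaining symbol is removed
  anyway. So the process runs until time $K$.
\item At time $t$, the remaining symbols are numbered $1,\ldots,K-t$,
  in the order of their original indices.
\end{enumerate}
Given an order of removal, batch $i$ is \emph{released} at the first
time $T_i\le K$ at which it is decodable. Its \emph{record} is
$(T_i,B_i)$, where $B_i\subseteq[K-T_i]$ is its set of remaining
contributors at that time. The ripple at time $t$ is the union of what
is left of the previous ripple (nothing, if $t=0$) with the sets $B_i$
for which $T_i=t$.

The symbol to be removed at time $t$ is chosen by any \emph{selection
  rule} based on the earlier choices and the records of the batches
released by time $t$. The rule may also use independent random numbers.
Since no formula below depends on the rule, we may fix these numbers
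and regard the rule as deterministic.\footnote{This covers the choice
  of the smallest, the oldest or a uniformly random symbol of the
  ripple. No rule is specified in \cite{yny}. The Appendix shows that
  the same proof allows the rule to use everything about the decodable
  batches. For rules that also inspect undecodable batches,
  Theorem~\ref{thm:main} can fail, but the stopping time distribution
  that it gives remains correct.}

\subsection{Solvability of a Batch}

Let $g_0,\ldots,g_s$ be uniform vectors of $\mathbb{F}_q^M$,
independent of each other and of $\bH_1$. Denote by $\hbar'_s$ the
probability that $g_1\bH_1,\ldots,g_s\bH_1$ are linearly independent,
and by $\hbar_s$ the probability that this happens and $g_0\bH_1$ lies
in their span. Both vanish for $s>M$, and both depend on $\bH_1$ only
through its rank distribution. BP decoding \emph{can start} if
$\Psi_d\hbar'_d>0$ for some $d$.

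\section{Stopping Time of BP Decoding}
\label{sec:bp}

\subsection{Basic Recursive Formula}
\label{sec:basic}

At time $t$, let $C^{(t)}$ be the number of undecodable batches and
$R^{(t)}$ the size of the ripple. For $0\le c\le n$ and
$0\le r\le K-t$, put
\begin{equation*}
  \bLambda_n^{(t)}[c,r]
  =\Pr\{C^{(t)}=c,\ R^{(t)}=r,\ R^{(\tau)}>0\text{ for all }\tau<t\}.
\end{equation*}
BP decoding stops at time $t$ with probability
$\Pstop(t|n)=\sum_c\bLambda_n^{(t)}[c,0]$.

The recursion has the following coefficients. Let $p_{t,s}=0$ if
$s+t>K$, and otherwise
\begin{equation}\label{eq:p}
  p_{0,s}=\Psi_s\hbar'_s,\qquad
  p_{t,s}=\hbar_s\sum_{d=s+1}^{s+t}\Psi_d\,\frac dK\,
  \hyge(d-s-1;K-1,d-1,t-1)\quad(t>0).
\end{equation}
Put
\begin{equation*}
  p_t=\sum_{s=0}^Mp_{t,s},\qquad u_t=1-\sum_{\tau=0}^tp_\tau,\qquad
  \rho_t=\frac{p_t}{u_{t-1}},
\end{equation*}
where $u_{-1}=1$. Let $\bQ_t$ be the upper-triangular matrix with
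\begin{equation}\label{eq:Q}
  \bQ_t[a,b]=\sum_{s=b-a}^{\min(b,M)}\frac{p_{t,s}}{p_t}\,
  \hyge(a+s-b;K-t,a,s),\qquad 0\le a\le b\le K-t.
\end{equation}

\begin{theorem}[{\cite[Theorem~1]{yny}}]\label{thm:main}
  If BP decoding can start, then
  \begin{align}
    \bLambda_n^{(0)}[c,{:}]
    &=\Bi(c;n,1-\rho_0)\,\be\bQ_0^{\,n-c},\label{eq:init}\\
    \bLambda_n^{(t)}[c,{:}]
    &=\sum_{c'=c}^n\Bi(c;c',1-\rho_t)\,
      \bLambda_n^{(t-1)}[c',1{:}]\,\bQ_t^{\,c'-c},
      \qquad 1\le t\le K.\label{eq:rec}
  \end{align}
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:iid}
  Under any fixed order of removal, and also under the order chosen by
  the decoder, the $n$ records are i.i.d., with
  \begin{equation}\label{eq:law}
    \Pr\{T_i=t,\ B_i=B\}=p_{t,s}\bigg/\binom{K-t}{s}
    \qquad\text{for } B\subseteq[K-t],\ |B|=s.
  \end{equation}
\end{lemma}

\begin{IEEEproof}
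  \emph{Fixed order.} Each record is a function of its own batch, so
  the records are independent. A record equals $(0,B)$ with probability
  $\hbar'_s\Psi_s/\binom Ks$. For $t>0$, it equals $(t,B)$ exactly when
  the contributors are $B$, the $t$-th removed symbol $v$, and some of
  the $t-1$ symbols removed before $v$, and the rows of $B$ are
  linearly independent with the row of $v$ in their span. This has
  probability
  \begin{equation*}
    \hbar_s\sum_{d=s+1}^{s+t}\Psi_d\binom{t-1}{d-s-1}\bigg/\binom Kd .
  \end{equation*}
  It agrees with \eqref{eq:law}: exchange the last two arguments of
  $\hyge$ in \eqref{eq:p} and use $\frac Kd\binom{K-1}{d-1}=\binom Kd$.

  \emph{The decoder's order.} Fix a list $\mathbf{m}$ of $n$ pairs
  $(t,B)$. Run the selection rule as if these were the records, and let
  $\pi$ be the resulting order, which is not random. We claim that
  \begin{equation}\label{eq:same}
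    \{\text{the decoder's records are }\mathbf{m}\}
    =\{\text{the records under }\pi\text{ are }\mathbf{m}\}.
  \end{equation}
  It suffices to show that the decoder follows $\pi$ on either event.
  On the left event, this is the definition of $\pi$. On the right
  event, suppose that its first $t$ removals agree with $\pi$. Then the
  records it has seen by time $t$ are exactly the entries of
  $\mathbf{m}$ with time at most $t$, so its next removal agrees with
  $\pi$ too. This proves \eqref{eq:same} by induction. By the first
  part, the probability of the right event is the product of the $n$
  values \eqref{eq:law}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
  Condition on the release times $T_1,\ldots,T_n$, and let $k_\tau$ of
  them equal $\tau$. By Lemma~\ref{lem:iid}, the sets $B_i$ are then
  independent, and a set released at time $\tau$ has size $s$ with
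  probability $p_{\tau,s}/p_\tau$ and is uniform given its size. By
  \eqref{eq:Q}, its union with any given $a$-set has size $b$ with
  probability $\bQ_\tau[a,b]$.

  Add the sets to the ripple one by one, in order of release, with ties
  broken by batch index. Each is independent of the ripple that it
  joins, since that ripple is a function of the earlier sets. So the
  probability vector of the ripple size starts at $\be$ and is
  multiplied by $\bQ_\tau$ for each release at time $\tau$. Between two
  consecutive times we discard the outcomes with an empty ripple and
  remove one symbol, which multiplies the vector by $\bJ$. The release
  times are i.i.d.\ with distribution $(p_\tau)$, and $C^{(t)}$ counts
  those exceeding $t$. Averaging over them gives
  \begin{equation}\label{eq:product}
    \bLambda_n^{(t)}[c,{:}]
    =\sum_{k_0+\cdots+k_t=n-c}\frac{n!\;u_t^{\,c}}{k_0!\cdots k_t!\,c!}\;
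    \be\,(p_0\bQ_0)^{k_0}\,\bJ\,(p_1\bQ_1)^{k_1}\cdots
    \bJ\,(p_t\bQ_t)^{k_t}.
  \end{equation}
  For $t=0$ this is \eqref{eq:init}. For $t>0$, the terms with
  $k_t=c'-c$ add up, by \eqref{eq:product} for $t-1$, to
  \begin{equation*}
    \binom{c'}{c}\Bigl(\frac{u_t}{u_{t-1}}\Bigr)^{c}
    \Bigl(\frac{p_t}{u_{t-1}}\Bigr)^{c'-c}
    \bLambda_n^{(t-1)}[c',{:}]\,\bJ\,\bQ_t^{\,c'-c},
  \end{equation*}
  which is the term of \eqref{eq:rec} with index $c'$.
\end{IEEEproof}

\begin{remark}\label{rem:pos}
  The hypothesis that decoding can start serves only to make the
  denominators $p_t$ and $u_{t-1}$ in the statement positive. Let
  $\Psi_d\hbar'_d>0$, so that $p_0>0$. For $t>0$ take $s=\max(d-t,0)$.
  The event $g_0=0$ shows that $\hbar_s\ge q^{-M}\hbar'_d>0$, so the
  term of index $d$ in \eqref{eq:p} makes $p_t>0$. The $p_\tau$ sum to
  one by Lemma~\ref{lem:iid}, and hence $u_{t-1}\ge p_t>0$.
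\end{remark}

Let us compare this with \cite[Appendix~I]{yny}. That proof treats
$t=0$ and $t>0$ separately and uses three lemmas on conditional
distributions. Two of them are conditioned on the previous state and on
the survival of the decoder, and they are handled by fixing an instance
of the condition and arguing that the answer does not depend on it.
Here the dependence between the batches and the decoding order is dealt
with once, by the equality of events \eqref{eq:same}. No probability is
conditioned on survival, no transition law of $(C^{(t)},R^{(t)})$ is
computed, and $\rho_t$ enters only as a ratio in the last line.

The single-batch count and the meaning of $\bQ_t$ merely interpret the
coefficients in the statement, and are as in \cite{yny}. A form of
\eqref{eq:product} also appears in \cite[Appendix~IV]{yny}, where it is
deduced from the recursion.

\subsection{Stopping Time Distribution}

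A second grouping of \eqref{eq:product} gives a recursion that handles
all numbers of batches up to $n$ together.

\begin{corollary}[{\cite[Theorem~2]{yny}}]\label{cor:range}
  We have
  $\Pstop(t|n)=\sum_{c=0}^n\binom nc u_t^{\,c}\,\bLambda_{n-c}^{(t)}[0,0]$.
  Moreover $\bLambda_n^{(0)}[0,{:}]=\be(p_0\bQ_0)^n$ and, for $t>0$,
  \begin{equation*}
    \bLambda_n^{(t)}[0,{:}]
    =\sum_{k=0}^n\binom nk\bLambda_{n-k}^{(t-1)}[0,{:}]\,\bJ\,(p_t\bQ_t)^k.
  \end{equation*}
\end{corollary}

\begin{IEEEproof}
  Taking the factor $\binom nc u_t^{\,c}$ out of \eqref{eq:product}
  leaves $\bLambda_{n-c}^{(t)}[0,{:}]$. For the other two identities,
  set $c=0$ in \eqref{eq:product} and group the terms by $k=k_t$.
\end{IEEEproof}

\subsection{Power-Sum Formula}

This subsection uses only the fixed-order part of Lemma~\ref{lem:iid}.
A batch \emph{respects} a set $S$ of input symbols if, once $S$ is
removed, it is undecodable or has no contributor left. Call $S$
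\emph{closed} if all $n$ batches respect it, that is, if its removal
leaves an empty ripple. Closed sets are the complements of stopping
sets (cf.~\cite{zhu}). The next fact is standard
(cf.~\cite[Appendix~B]{bats}).

\begin{lemma}\label{lem:closed}
  However the symbols are selected from the ripple, the set $S^*$
  recovered by BP decoding is closed and is contained in every closed
  set.
\end{lemma}

\begin{IEEEproof}
  The decoder stops with an empty ripple, so $S^*$ is closed. Suppose
  that the symbols removed so far lie in a closed set $S$. A batch that
  is now decodable is also decodable once $S$ is removed, so all its
  contributors lie in $S$. Hence the next symbol decoded lies in $S$.
\end{IEEEproof}

For a sequence $\mathbf{t}=(t_0,\ldots,t_k)$ of integers with
$0\le t_0<\cdots<t_k=t$, put
\begin{equation*}
  \theta(\mathbf{t})=u_t+\sum_{\tau=0}^tp_\tau\bQ_\tau[a_\tau,a_\tau],
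  \qquad\text{where } a_\tau=\min\{t_l-\tau: t_l\ge\tau\}.
\end{equation*}

\begin{theorem}[{\cite[Theorem~3]{yny}}]\label{thm:power}
  With the sum taken over the $2^t$ sequences that end at $t$,
  \begin{equation*}
    \Pstop(t|n)=\sum_{\mathbf{t}}(-1)^k\binom K{t_0}
    \binom{K-t_0}{t_1-t_0}\cdots\binom{K-t_{k-1}}{t_k-t_{k-1}}\,
    \theta(\mathbf{t})^n .
  \end{equation*}
\end{theorem}

\begin{IEEEproof}
  Give the sign $(-1)^k$ to each chain
  $S_0\subsetneq\cdots\subsetneq S_k$ of closed sets with $|S_k|=t$. By
  Lemma~\ref{lem:closed}, the chains with $S_k\ne S^*$ cancel in pairs,
  by inserting or deleting $S^*$ at the bottom. The only chain that can
  remain is $S^*$ alone. So the sum of the signs is the indicator of
  $|S^*|=t$.

  Now take expectations. The product of binomial coefficients counts
  the chains of subsets of $[K]$ with sizes $\mathbf{t}$. Fix one, and
  fix an order of removal in which every $S_l$ is an initial segment. A
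  batch released at time $\tau$ respects $S_l$ exactly when $\tau>t_l$
  or the symbols it supplies lie in $S_l$. So it respects the whole
  chain exactly when $\tau>t$ or these symbols lie in a given set of
  $a_\tau$ remaining symbols. By \eqref{eq:law} and \eqref{eq:Q}, this
  has probability $\theta(\mathbf{t})$. All sets of the chain are
  therefore closed with probability $\theta(\mathbf{t})^n$.
\end{IEEEproof}

\begin{remark}
  In \cite{yny} the terms are indexed by $i=\sum_{l<k}2^{t_l}$ and are
  given through recursively defined arrays $\mathbf{V}_{t,i}$ and
  $\mathbf{\Delta}_{t,i}$. With $t_k$ replaced by $t+j$, our signed
  coefficient and the sum $\sum_{\tau\le t}p_\tau\bQ_\tau[a_\tau,a_\tau]$
  obey the defining recursions of $\mathbf{V}_{t,i}[j]$ and
  $\mathbf{\Delta}_{t,i}[j,j]$. The two formulae thus agree term by
  term.
\end{remark}

\subsection{Error Probability and Error Exponent}

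Let $q_t$ be the value of $\theta$ at the one-term sequence $(t)$, and
let $q^*=\max_{t<K}q_t$. Write $\Perr(n)=1-\Pstop(K|n)$.

\begin{corollary}[{cf.~\cite[Corollary~5]{yny}}]\label{cor:exp}
  We have $(q^*)^n\le\Perr(n)\le\sum_{t<K}\binom Kt q_t^{\,n}$. In
  particular, $-\frac1n\log\Perr(n)\to-\log q^*$ as $n\to\infty$.
\end{corollary}

\begin{IEEEproof}
  By Lemma~\ref{lem:closed}, decoding fails exactly when some proper
  subset of $[K]$ is closed. By the preceding proof, a given $t$-set is
  closed with probability $q_t^{\,n}$.
\end{IEEEproof}

The upper bound is a union bound over stopping sets, of the kind
developed in \cite{zhu}.

\section{Poisson Number of Batches}
\label{sec:poisson}

When the number of batches is Poisson with mean $\bar n$, the
probability of stopping at time $t$ is entry $0$ of the vector
\begin{equation*}
  \tilde\bLambda_{\bar n}^{(t)}
  =\sum_{n\ge0}e^{-\bar n}\frac{\bar n^n}{n!}
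  \sum_{c=0}^n\bLambda_n^{(t)}[c,{:}].
\end{equation*}

\begin{corollary}[{\cite[Theorem~7]{yny}}]\label{cor:poisson}
  With $\mathbf{E}_\tau=\exp\bigl(\bar np_\tau(\bQ_\tau-\bI)\bigr)$, we
  have
  $\tilde\bLambda_{\bar n}^{(t)}
  =\be\mathbf{E}_0\,\bJ\mathbf{E}_1\cdots\bJ\mathbf{E}_t$.
\end{corollary}

\begin{IEEEproof}
  Substitute \eqref{eq:product}. All terms are nonnegative, $n!$
  cancels, and $c,k_0,\ldots,k_t$ range freely. The sum over $k_\tau$
  gives $\exp(\bar np_\tau\bQ_\tau)$, and the remaining scalar is
  $e^{-\bar n}e^{\bar nu_t}=\prod_{\tau\le t}e^{-\bar np_\tau}$.
\end{IEEEproof}

\section{Analysis of Inactivation Decoding}
\label{sec:inac}

On meeting an empty ripple, the inactivation decoder picks a remaining
symbol at random and removes it as an indeterminate. This is the
process that we have been running until time $K$. Put
$\bGamma_n^{(t)}[c,r]=\Pr\{C^{(t)}=c,\ R^{(t)}=r\}$, so that an
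inactivation occurs at time $t<K$ with probability
$\sum_c\bGamma_n^{(t)}[c,0]$. Let $\bN$ be $\bI$ with the row $\be$ put
on top.

\begin{theorem}[{\cite[Theorems~11, 12 and 16]{yny}}]
  We have $\bGamma_n^{(0)}=\bLambda_n^{(0)}$ and, for $t>0$,
  \begin{equation*}
    \bGamma_n^{(t)}[c,{:}]=\sum_{c'=c}^n\Bi(c;c',1-\rho_t)\,
    \bGamma_n^{(t-1)}[c',{:}]\,\bN\,\bQ_t^{\,c'-c}.
  \end{equation*}
  Corollaries~\ref{cor:range} and~\ref{cor:poisson} hold with
  $\bGamma$, $\bN$ and the inactivation probability in place of
  $\bLambda$, $\bJ$ and the stopping probability.
\end{theorem}

\begin{IEEEproof}
  In the derivation of \eqref{eq:product}, keep the outcomes with an
  empty ripple. A removal then changes the ripple size from $r$ to
  $\max(r-1,0)$, which multiplies its probability vector by $\bN$. So
  \eqref{eq:product} holds for $\bGamma$ with $\bN$ in place of $\bJ$.
  The three regroupings of \eqref{eq:product} used no property of
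  $\bJ$.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:end}

The ripple of a BATS decoder is driven by $n$ i.i.d.\ records, and the
known finite-length recursions are different ways of summing over their
release times. The argument for \eqref{eq:same} uses no linear algebra.
It applies to any peeling process whose constraints are i.i.d., are
invariant in distribution under permutations of the symbols, and stay
solvable once they are solvable. The checks of a fixed precode do not
have this symmetry, so joint decoding with a precode \cite{zhu} is not
covered.

\appendix[Selection Rules]

This appendix is not needed for the rules of Section~\ref{sec:prelim}.
It treats rules that use more than the records.

\subsection{Rules That Inspect the Decodable Batches}

Suppose that the rule may use the whole triple $(A_i,\bG_i,\bH_i)$ of
each released batch. Extend the numbering at time $t$ by giving the
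removed symbols the numbers $K,K-1,\ldots,K-t+1$, in order of removal.
The \emph{full record} of a batch is its release time together with its
triple, written in the numbering at that time. It determines the
record.

Under a fixed order, the full record equals $(t,x)$ exactly when two
conditions hold: the triple in the numbering at time $t$ is $x$, and a
batch with triple $x$ is released at time $t$ under the order
$K,K-1,\ldots,1$. The first condition has the same probability for
every order, by the symmetry of the encoder. The second concerns only
$t$ and $x$. So the distribution of the full record does not depend on
the order.

A list of full records again determines an order $\pi$ step by step.
Indeed, the first $t$ removals give the numberings up to time $t$,
hence the original triples of the batches released by then, and hence
the next removal. The proof of \eqref{eq:same} now applies unchanged,
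and Lemma~\ref{lem:iid} extends to full records. In the proof of
Theorem~\ref{thm:main}, the ripple that a set joins is a function of
the earlier full records, so it is still independent of that set given
the release times. All the results follow as before.

\subsection{Rules That Inspect the Undecodable Batches}

By Lemma~\ref{lem:closed}, the stopping time and the number of batches
that are undecodable at that time are the same for all rules. So the
entries $\bLambda_n^{(t)}[c,0]$ and the probabilities $\Pstop(t|n)$
computed from Theorem~\ref{thm:main} are correct for every rule.

No formula can give the other entries for every rule. Take $K=n=3$,
$M=1$, $\bH_i=[1]$ and $\Psi_1,\Psi_2>0$. Compare the rule whose first
choice from the ripple minimizes $C^{(1)}$ with the rule whose first
choice maximizes it. With positive probability, the contributor sets
are $\{1\}$, $\{2\}$ and $\{2,3\}$ and all coefficients are nonzero.
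The two rules then give $C^{(1)}=0$ and $C^{(1)}=1$. Hence they give
different values of $\sum_{c,r}c\,\bLambda_3^{(1)}[c,r]$, and a
restriction on the rule is implicit in \cite[Theorem~1]{yny}.

\begin{thebibliography}{11}

\bibitem{bats}
S.~Yang and R.~W. Yeung, ``Batched sparse codes,'' \emph{IEEE Trans.
  Inf. Theory}, vol.~60, no.~9, 2014, arXiv:1206.5365.

\bibitem{luby}
M.~Luby, ``LT codes,'' in \emph{Proc. 43rd IEEE Symp. Foundations of
  Computer Science}, 2002.

\bibitem{karp}
R.~Karp, M.~Luby, and A.~Shokrollahi, ``Finite length analysis of LT
codes,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, 2004.

\bibitem{maneva}
E.~N. Maneva and A.~Shokrollahi, ``New model for rigorous analysis of
LT-codes,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, 2006,
arXiv:cs/0512029.

\bibitem{lazaro}
F.~L\'azaro, G.~Liva, and G.~Bauch, ``Inactivation decoding of LT and
Raptor codes: Analysis and code design,'' \emph{IEEE Trans. Commun.},
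vol.~65, 2017, arXiv:1706.05814.

\bibitem{ng}
T.-C. Ng and S.~Yang, ``Finite-length analysis of BATS codes,'' in
\emph{Proc. Int. Symp. Network Coding}, 2013.

\bibitem{yny}
S.~Yang, T.-C. Ng, and R.~W. Yeung, ``Finite-length analysis of BATS
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~1, 2018,
arXiv:1312.4811. Theorem and appendix numbers refer to the arXiv
version.

\bibitem{zhu}
M.~Zhu, S.~Yang, M.~Jiang, and C.~Zhao, ``Performance bounds and
degree-distribution optimization of finite-length BATS codes,'' 2025,
arXiv:2502.07355.

\bibitem{sellke}
T.~Sellke, ``On the asymptotic distribution of the size of a stochastic
epidemic,'' \emph{J. Appl. Probab.}, vol.~20, 1983.

\bibitem{scalia}
G.~Scalia-Tomba, ``Asymptotic final-size distribution for some
chain-binomial processes,'' \emph{Adv. Appl. Probab.}, vol.~17, 1985.

\bibitem{janson}
S.~Janson, T.~{\L}uczak, T.~Turova, and T.~Vallier, ``Bootstrap
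percolation on the random graph $G_{n,p}$,'' \emph{Ann. Appl. Probab.},
vol.~22, no.~5, pp.~1989--2047, 2012.

\end{thebibliography}

\end{document}
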